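\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sol}{\mathrm{Sol}_3}
\newcommand{\SL}{\widetilde{\mathrm{SL}}(2,\R)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
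\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Non-properly embedded $H$-planes]{Non-properly Embedded $H$-Planes in Homogeneous Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a simply-connected homogeneous three-manifold with Cheeger constant $\Ch(X)>0$. For every $H\in[0,\frac12\Ch(X))$, we construct a complete, non-proper plane embedded in $X$ with constant mean curvature $H$. We also construct a complete, non-proper minimal plane embedded in $\Sol$, whose Cheeger constant is zero. This proves the existence half of a conjecture of Coskunuzer, Meeks and Tinaglia, and disproves its properness half.
\end{abstract}

\maketitle

\section{Introduction}

Colding and Minicozzi~\cite{cm} showed that in $\R^3$, completeness and finite topology force an embedded minimal surface to be proper. Meeks and Rosenberg~\cite{mr} reached the same conclusion from positive injectivity radius, and Meeks and Tinaglia~\cite{mt} extended both results to non-zero constant mean curvature.

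In other geometries properness can fail. By an \emph{$H$-surface} we mean a connected, injectively immersed surface whose principal curvatures have constant average $H$, and by an \emph{$H$-plane} one that is diffeomorphic to $\R^2$. Coskunuzer, Meeks and Tinaglia found complete, stable, non-proper $H$-planes in $\HH^3$ for $H\in[0,1)$ in~\cite{cmt1}, and in $\HH^2\times\R$ for $H\in(0,\frac12)$ in~\cite{cmt2}. Non-proper minimal planes were constructed in $\HH^3$ by Coskunuzer~\cite{co}, in $\HH^2\times\R$ by Rodr\'{\i}guez and Tinaglia~\cite{rt}, and in $\SL$, for the metrics with four-dimensional isometry group, by Castro-Infantes~\cite{ca}.

All these spaces have positive Cheeger constant $\Ch(X)$, the infimum of the ratio of boundary area to volume over compact domains. Our first theorem shows that nothing more is needed.

\begin{theorem}\label{main}
Let $X$ be a simply-connected homogeneous three-manifold with $\Ch(X)>0$. For every $H\in[0,\frac12\Ch(X))$ there exists a complete, non-proper $H$-plane in $X$. If $H>0$, it can be taken to be stable.
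\end{theorem}

Our second theorem gives an example where none was expected.

\begin{theorem}\label{sol}
For every left-invariant metric on $\Sol$ there exists a complete, non-proper minimal plane embedded in $\Sol$.
\end{theorem}

These theorems decide the following conjecture. For surfaces of finite topology, its first part was posed earlier by Daniel, Meeks and Rosenberg~\cite{dmr}.

\begin{conjecture}[{\cite[Conjecture 1.2]{cmt2}}]
Let $X$ be a simply-connected homogeneous three-manifold.
\begin{enumerate}
\item If $H\geq\frac12\Ch(X)$, then complete $H$-surfaces in $X$ of finite topology, or of positive injectivity radius, are proper.
\item If $0\leq H<\frac12\Ch(X)$, then $X$ contains a complete, non-proper $H$-plane.
\end{enumerate}
\end{conjecture}

Part (2) is Theorem~\ref{main}. We have $\Ch(\Sol)=0$, and complete embedded minimal surfaces of finite topology in a homogeneous three-manifold have positive injectivity radius~\cite{mp2}. So Theorem~\ref{sol} refutes part (1) under either hypothesis. We do not decide whether (1) holds in the particular space $\HH^2\times\R$. Unlike~\cite{cmt2}, we also do not describe the closures of our examples.

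For $H>0$ we take two ideas from~\cite{cmt1,cmt2}: working in an infinite cyclic cover, and using two overlapping ``bumps'' to rule out periodic solutions. In those papers a rotational Killing field provides both the barriers and the topology of the solution, and a general $X$ has no such field. We use instead an outermost solution, in the spirit of Andersson and Metzger~\cite{am}. Its topology is determined by a covering argument, which adapts the disjointness of isolating cuts in graphs~\cite{dj}.

For $H=0$ our surfaces resemble the helicoidal-Scherk examples of~\cite{rt}, but they have no axis of symmetry along which to twist. The twist is held in place by two small pieces of Riemann's minimal examples.

\section{Preliminaries}

We use the following facts from~\cite{mmpr,mp1}. If $\Ch(X)>0$, then $X$ is either $\SL$ with a left-invariant metric, or a semidirect product $X_A=\R^2\rtimes_A\R$ with $\Ch(X_A)=\operatorname{trace}A>0$. If moreover $\det A=0$, then $X_A$ is homothetic to $\HH^2\times\R$ or isometric to $\SL$ with a left-invariant metric. The left-invariant metrics on $\Sol$ are the spaces $X_A$ with $\operatorname{trace}A=0$ and $\det A<0$.

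\subsection{Barriers}

The mean curvature of a domain is half the divergence of its outward unit normal, so that small balls have positive mean curvature.

\begin{definition}
An \emph{$h$-domain} is the interior of a smooth closed domain of constant mean curvature $h$. An \emph{$h$-barrier} is an open set which, near each of its boundary points, is a finite union of domains with $C^1$, piecewise smooth boundary and mean curvature at most $h$.
\end{definition}

Let $\cF_h(E)=\Per(E)-2h\operatorname{Vol}(E)$. We use four standard results.
\begin{itemize}
\item Sets minimizing $\cF_h$ in a fixed ball are $h$-domains there, satisfy uniform density bounds, and subconverge smoothly to minimizers~\cite{gi,ma}.
\item The second fundamental form of a two-sided stable surface of constant mean curvature in $X$ is bounded in terms of the intrinsic distance to its boundary~\cite{rst}.
\item Let an embedded minimal disk pass through the center of a small ball of radius $r$, with boundary on the sphere and area at most $Cr^2$. Then its second fundamental form is bounded on an intrinsic ball about the center, with bound and radius depending only on $C$, $r$ and $X$~\cite{ss}.
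\item Let a Jordan curve lie in the boundary of a compact, piecewise smooth, mean convex domain and be null-homotopic in the domain. Then it bounds an embedded least-area disk there, which is either properly embedded or contained in the boundary~\cite{my}.
\end{itemize}

\begin{lemma}\label{plateau}
Let $Y$ be locally isometric to $X$, let $B\subset Y$ be an $h$-barrier, and let $W\subset Y-B$ be a $(-h)$-barrier.
\begin{enumerate}
\item Each point has a neighborhood in which $\cF_h(E\cup B)\leq\cF_h(E)$ whenever $B-E$ is relatively compact in it. Likewise $\cF_h(E-W)\leq\cF_h(E)$ whenever $E\cap W$ is.
\item There is an $h$-domain $U$ with $B\subset U\subset Y-W$ which minimizes $\cF_h$, under compactly supported changes, among sets satisfying these inclusions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be one of the local domains forming $B$. Moving $\partial G$ along a transverse Killing field gives a local foliation whose unit normal has divergence at most $2h$. The divergence theorem on $G-E$ gives $\cF_h(E\cup G)\leq\cF_h(E)$. Adding these domains one at a time proves (1) on $\partial B$. Inside $B$ it follows from the isoperimetric inequality. For $W$, take complements.

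Let $K_j$ be a compact exhaustion of $Y$. Let $E_j$ minimize $\cF_h$ among the sets between $B$ and $Y-W$ which agree with $B$ outside $K_j$. A local competitor $E$ can be replaced by $(E\cup B)-W$. So, by (1), each point has a neighborhood in which $E_j$ is an unconstrained minimizer for all large $j$. A subsequential limit satisfies (2).
\end{proof}

\subsection{Invariant surfaces in $X_A$}

Let $\tau=\operatorname{trace}A$, and assume that $\tau>0$ or that $X_A=\Sol$. The metric is $|e^{-zA}dp|^2+dz^2$, where $p\in\R^2$. Horizontal translations, the \emph{dilations} $(p,z)\mapsto(e^{sA}p,z+s)$ and the rotation $\rho(p,z)=(-p,z)$ are isometries. Vertical planes are minimal, and $\{z<0\}$ has mean curvature $-\tau/2$.

Let $a>0$ be the largest real part of an eigenvalue of $A$. Choose linear coordinates $p=(x,y)$, not necessarily orthogonal, such that $m(z):=|dx|\asymp e^{az}$. For this, take $dx$ to be an eigenvector if the eigenvalues are real, and arbitrary otherwise. We identify subsets of the $(x,z)$-plane with $y$-invariant subsets of $X_A$.

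Consider a domain invariant under a line of horizontal translations, and let $\nu$ be the vertical component of its outward normal. Its mean curvature $h$ satisfies
\begin{equation}\label{ode}
2h=\frac{d\nu}{dz}-\tau\nu .
\end{equation}
For $|h|<\tau/2$, put $\nu_h=-2h/\tau$ and $c(\nu)=\nu/\sqrt{1-\nu^2}$. The solutions of~\eqref{ode} are $\nu=\nu_h+Ce^{\tau z}$. The \emph{$h$-arch} with center $x_0$ and height $\zeta$ is
\[
\{z<\zeta,\ |x-x_0|<r(z)\},\qquad
r(z)=\int_z^\zeta c\big(\nu_h+(1-\nu_h)e^{\tau(s-\zeta)}\big)\,m(s)\,ds .
\]
It is an $h$-domain provided that $r>0$. Its \emph{feet} are the numbers $x_0\pm r(-\infty)$. If $h\leq0$, then $r$ is decreasing, so the arch is the region below a graph.

Suppose now that $\tau>0>\det A$. The eigenvalues are $a$ and $-\beta$, with $\beta>0$ and $a=\tau+\beta$. In this case we take $|dx|=e^{az}$ and $|dy|=e^{-\beta z}$.

Here arches exist also for $h>0$. The integrand defining $r$ changes sign once, from negative to positive. With $e^{\tau s}$ in place of $m(s)$, the number $r(-\infty)$ would be a positive multiple of $\int_{\nu_h}^1c(\nu)\,d\nu>0$. Since $a>\tau$, we get $r(-\infty)>0$. As $z$ increases, $r$ first increases and then decreases to zero. The function $ar-r'$ is increasing and positive at $-\infty$. So the dilations move the boundary of an arch centered at $0$ transversely.

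Let $\sigma_h(z)=\beta^{-1}c(\nu_h)e^{-\beta z}$. By~\eqref{ode}, $\{y<\sigma_h(z)\}$ is an $h$-domain. The next lemma is proved in the Appendix.

\begin{lemma}\label{notch}
Let $\tau>0>\det A$ and $|h|<\tau/2$. Let $O$ be a union of $k$ $(-h)$-arches of height $\zeta$ with disjoint closures. Assume that every $(-h)$-arch containing two of them has height greater than $\zeta+\beta^{-1}\log k$. Then there is an $h$-domain $R\subset\{y<\sigma_h(z)\}$ whose translates $R+(0,s,0)$ increase with $s$ and exhaust $X_A-\ov O$.
\end{lemma}

\subsection{Invariant surfaces in $\SL$}\label{slprelim}

Let $\ba=\operatorname{diag}(\frac12,-\frac12)$, $\bn=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $\bk=\frac12(\bn-\bn^T)$. The element $e^{2\pi\bk}$ generates the center. In the coordinates $g=e^{\xi\bn}e^{w\ba}e^{\vp\bk}$,
\begin{equation}\label{iwasawa}
g^{-1}dg=\Ad(e^{-\vp\bk})(e^{-w}\bn\,d\xi+\ba\,dw)+\bk\,d\vp ,
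\end{equation}
and the volume form is a multiple of $e^{-w}d\xi\,dw\,d\vp$. The level sets of $\vp$ are cosets of two-dimensional subgroups. They are minimal, because left-invariant fields on a unimodular group are divergence free.

Let $P=|\nabla\vp|$ and $e_1=\nabla\vp/P$. Let $e_2$ be the unit field orthogonal to $e_1$ and $\partial_\xi$ with $Q:=dw(e_2)>0$. Then $P$ and $Q$ are $2\pi$-periodic functions of $\vp$. We have $\dv e_2=-Q$, and $\dv e_1=0$ gives $dw(e_1)=P'$. Hence the profile curve of a $\xi$-invariant domain with outward normal $\sin\psi\,e_1+\cos\psi\,e_2$ and mean curvature $h$ satisfies
\begin{equation}\label{system}
\dot\vp=P\cos\psi,\qquad \dot w=P'\cos\psi-Q\sin\psi,\qquad \dot\psi=Q\cos\psi+2h .
\end{equation}
For $h=-H$ and $|\psi|<\pi/2$, the function $p=P\sin\psi$ satisfies
\begin{equation}\label{scalar}
\frac{dp}{d\vp}=G(\vp,p)-2H,\quad \frac{dw}{d\vp}=G_p,\qquad G=\frac{P'}{P}\,p+Q\sqrt{1-\frac{p^2}{P^2}} .
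\end{equation}

For small $H>0$, a band $0\leq\psi\leq\frac\pi2-\ve$ is forward invariant, so~\eqref{scalar} has a $2\pi$-periodic solution. Any periodic solution has $\cos\psi\geq2H/\max Q$, as one sees at the extrema of $\psi$. So there is a largest value $H_*$ admitting one, which we call $\psi_*$. Along it $\int_0^{2\pi}G_p\,d\vp=0$, since otherwise it would persist for larger $H$. Thus $w=Z(\vp)$ is periodic along $\psi_*$.

Put $\wh w=w-Z(\vp)$. The domains $\{\wh w<s\}$ have mean curvature $-H_*$; a foliation of this kind appears in~\cite{mmpr}. Apply the divergence theorem to $\nabla\wh w/|\nabla\wh w|$ on $\{|\xi|,|\vp|<R,\ 0<\wh w<s\}$, and let $R\to\infty$ and then $s\to\infty$. This gives $\Ch(X)\leq2H_*$.

\begin{lemma}\label{profiles}
Let $0<H<H_*$. There are constants $\kappa_\pm,\eta,C>0$ and, for each $\vp_0\in\R$, regions
\[
B_{\vp_0}=\{\wh w<0,\ \Phi_-(\wh w)<\vp<\Phi_+(\wh w)\},\quad
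W^\pm_{\vp_0}=\{\wh w<0,\ \pm(\vp-\Psi_\pm(\wh w))>0\}
\]
with the following properties.
\begin{enumerate}
\item Their mean curvatures are at most $-H-\eta e^{\wh w/2}$ and $H-\eta e^{\wh w/2}$, respectively.
\item $\Phi_\pm$ and $\Psi_\pm$ differ from $\vp_0\pm\kappa_\pm|\wh w|$ by less than $C$. The region $B_{\vp_0}$ is the subgraph of a function $w=w(\vp)$, $\vp\in\R$.
\item The families are invariant under adding $2\pi$ to both $\vp$ and $\vp_0$. They have local defining functions of $(w,\vp,\vp_0)$ with uniform $C^{1,1}$ bounds and with $(w,\vp)$-gradient bounded below.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $h=-H$ in~\eqref{system}. The function $\psi-\psi_*(\vp)$ increases where it vanishes and decreases where it equals $\pm\pi$. Also $\dot\psi\leq-H$ wherever $\cos\psi\leq\ve$, for some $\ve>0$. So a forward trajectory starting in the band $\psi_*\leq\psi\leq\psi_*+\pi$ stays in its interior, where $\wh w$ decreases. It converges to a periodic solution $p_+$ of~\eqref{scalar}. Similarly, backward trajectories in $\psi_*-\pi\leq\psi\leq\psi_*$ converge to a periodic solution $p_-<p_+$.

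Since $G$ is strictly concave in $p$, any two periodic solutions $p_1<p_2$ satisfy
\[
\int_0^{2\pi}G_p(p_2)<\int_0^{2\pi}\frac{G(p_2)-G(p_1)}{p_2-p_1}=0<\int_0^{2\pi}G_p(p_1).
\]
Hence $p_\pm$ are the only ones. Each attracts exponentially in the corresponding time direction, and along it $\vp\pm\kappa_\pm w$ is bounded for some $\kappa_\pm>0$.

Start at the point $\wh w=0$, $\vp=\vp_0$. The boundary of $B_{\vp_0}$ is the trajectory with initial angle $\psi_*$ and $h=-H-\eta e^{\wh w/2}$. The graph of $\Psi_\pm$ is the forward, respectively backward, trajectory with initial angle $\psi_*\pm\pi$ and $h=-H+\eta e^{\wh w/2}$. Its normal points into $W^\pm_{\vp_0}$. It is tangent at the initial point to the rest of $\partial W^\pm_{\vp_0}$, where the mean curvature is $-H_*$.

Treating $\omega=\eta e^{\wh w/2}$ as an unknown gives an autonomous system for $(\vp,\psi,\omega)$. The closed orbits $p_\pm$, with $\omega=0$, still attract exponentially. For small $\eta$, our initial data, which are compact modulo $2\pi$, lie in their basins. So the trajectories converge exponentially, together with their derivatives in $\vp_0$. This gives (2) and (3).
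\end{proof}

\section{The Examples}\label{examples}

Fix $H\in(0,\frac12\Ch(X))$. We will choose a properly embedded unknotted line $\ell\subset X$. Let $\Pi\colon Y\to X-\ell$ be the universal cover and let $T$ generate its deck group. In $Y$ we will place two barriers. A set $B\subset Y$ has \emph{one end} if it is not relatively compact and, for each compact $K$, the part of $B$ outside some larger compact set lies in one component of $B-K$.

\begin{proposition}\label{spiral}
Let $B\subset Y$ be a connected $(-H)$-barrier and let $W\subset Y-B$ be a connected $H$-barrier. Assume the following.
\begin{enumerate}
\item[(a)] $B$ or $W$ contains the preimage of an $\ve$-neighborhood of $\ell$.
\item[(b)] $B$ is simply-connected and has one end.
\item[(c)] $TB\subset B$ and $W\subset TW$, the sets $\bigcap_{k\in\mathbb Z}T^kB$ and $\bigcap_{k\in\mathbb Z}T^kW$ are non-empty, and $T^{-k}B$ meets $W$ for some $k>0$.
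\end{enumerate}
Then there is a plane $\wt\Sigma\subset Y$ which projects injectively onto a complete, non-proper $H$-plane in $X$. It is stable unless $\wt\Sigma\subset\partial B$.
\end{proposition}

This is proved in Section~\ref{proofmain}. In this section we construct $\ell$, $B$ and $W$.

In the first two cases, (c) is arranged as follows. Let $B^0,W^0\subset X$ be disjoint barriers of the two kinds. A \emph{pair of bumps} consists of simply-connected $(-H)$-barriers $E,E'\subset X-\ell$ such that $E\cap E'$ is non-empty and connected, $E$ meets $W^0$ but not $B^0$, and $E'$ meets $B^0$ but not $W^0$. Choose intersecting lifts $\wt E,\wt E'$ and put
\begin{equation}\label{bumps}
B=\Pi^{-1}(B^0)\cup\bigcup_{k\geq1}T^k\wt E',\qquad
W=\Pi^{-1}(W^0)\cup\bigcup_{k\leq0}T^k\wt E .
\end{equation}
These barriers are disjoint and satisfy (c).

\subsection{The spaces $X_A$ with $\det A>0$}\label{positive}

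There is $b>0$ such that $\|e^{zA}\|\leq Ce^{bz}$ for $z\leq0$. Given a smooth function $q(x,y)$ with bounded $C^2$ norm, we call $\{e^{bz}<\ve q\}$ a \emph{dome} over $\{q>0\}$. Along its boundary, the gradient and Hessian of $\log q$ in $X_A$ are $O(\ve)$. So its mean curvature is $-\tau/2+O(\ve)$. We always take $\ve$ so small, in terms of $\|q\|_{C^2}$, that this is less than $-H$.

By~\eqref{ode}, the set
\[
W_1=\Big\{x>\delta-|c(\nu_H)|\int_{-\infty}^zm\Big\}
\]
is an $H$-domain. For $\zeta\leq0$, let $O(\zeta)$ be the $0$-arch of height $\zeta$ whose right foot is $0$. These arches lie in a fixed strip $-d<x<0$. On the right side of $O(0)$ we have $|x|=o(\int_{-\infty}^zm)$ as $z\to-\infty$. So for small $\delta>0$ there is a point $(x_1,z_1)\in O(0)\cap W_1$. Fix such a $\delta$.

For $L>1$, take a dome $W_2$ over $\Delta=(-d-1,\delta/2)\times(-L-1,L+1)$, with $q=1$ on $[-d,0]\times[-L,L]$ and with $\ve$ independent of $L$. It contains $[-d,0]\times[-L,L]\times(-\infty,z_0]$ for some $z_0<z_1$ independent of $L$. Let
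\[
W_3=\{z>z_0,\ (x,z)\in O(z_0y^2/L^2)\}.
\]
The bottom face of $W_3$ lies in $W_2$. On the rest of $\partial W_3$ the mean curvature tends uniformly to zero as $L\to\infty$. So for large $L$, the set $W^0=W_1\cup W_2\cup W_3$ is a connected $H$-barrier.

Let $\ell\subset\{y=0\}$ consist of the segment $\{x_1\leq x\leq\delta+1,\ z=z_1\}$ and the two downward vertical rays from its endpoints. Then $W^0$ contains a uniform neighborhood of $\ell$.

Let $B^0$ be a dome over an annulus in $\{x<3\delta/4\}$ which surrounds $\ov\Delta$ at positive distance. We take it low enough to miss $W_1$. It links $\ell$ once. Choose two overlapping convex open sets in $\{x<3\delta/4,\ y>0\}$. The first meets $\Delta$ but not the annulus. The second meets the annulus in a connected set and misses $\Delta$. Low domes over them form a pair of bumps.

The set $B$ in~\eqref{bumps} is a union of downward vertical rays over a simply-connected surface, so (b) holds. Thus Proposition~\ref{spiral} applies.

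\subsection{The spaces $X_A$ with $\det A<0$}\label{negative}

Here $\ell$ is the $z$-axis. The barrier $B^0$ will be a wall around $\{y=0\}$ with two openings at the bottom, and $W^0$ will pass through both. We call a $(-H)$-arch a \emph{tent}, and write $\sigma=\sigma_{-H}=-\sigma_H>0$. Except for the bumps, all planar sets below are symmetric under $x\mapsto-x$.

Let $O$ be the union of two $H$-arches of height $0$, so far apart that Lemma~\ref{notch} applies. It gives a $(-H)$-domain $R\subset\{y<\sigma\}$. Let $O'$ be the union of four congruent tents centered at the feet of $O$. We take them below the widest level of $O$, away from the center lines of its arches and from $\{x=0\}$, and so low that Lemma~\ref{notch} applies again. It gives an $H$-domain $R'\subset\{y<-\sigma\}$.

Let $F\subset O'$ be the union of four lower tents with the same centers. Let $F'$ be the union of two small tents at the centers of the arches of $O$, disjoint from $\ov{O'}$. Let $E'$ be one tent of $O'$. One of its feet lies under $O$, and we let $E$ be a small tent centered there and disjoint from $F$.

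Choose $z_0$ so that $\partial O\cap\{z\leq z_0+1\}\subset F$. Dilate $H'$-arches about the two centers, with $H'$ slightly larger than $H$. This gives an increasing family $O_s$, $s\in[-1,1]$, of pairs of $H'$-arches such that
\begin{itemize}
\item in $\{z\geq z_0\}$ we have $\ov O_{-1}\subset O$ and $\ov O\subset O_1$;
\item in $\{z\leq z_0\}$ every $\partial O_s$ lies in $F$;
\item $E\cup F'\subset O_{-1}$, and $\ov O_1$ misses $\{x=0\}$.
\end{itemize}
The set $\partial O_1\cap\{z\geq z_0\}$ is compact in the plane. So there is $C>0$ such that $R$ contains all points over it with $y\leq\sigma-C$. Let $s(y)$ be smooth and non-decreasing, equal to $-1$ for $y\ll0$ and to $1$ for $y\geq-C-1$. Define
\begin{multline*}
B_+=R\ \cup\ F\ \cup\ \{(x,z)\notin\ov O_1,\ y<\sigma-C\}\\
\cup\ \{(x,z)\notin\ov O_{s(y)},\ y<-C\}.
\end{multline*}

If $s$ varies slowly enough, then $B_+$ is a $(-H)$-barrier. Indeed, the closed face of the third set over $\partial O_1$ lies in $R\cup F$. The closed face $y=-C$ of the fourth set lies in the union of the first three. The lateral face of the fourth set lies in $F$ for $z\leq z_0$, and has mean curvature close to $-H'$ for $z\geq z_0$.

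For $y\ll0$, the set $B_+$ is the cylinder over its projection $D=(\R^2-\ov O_{-1})\cup F$. So for large $M$ the sets
\begin{align*}
B^0&=\big(B_++(0,M,0)\big)\cap\rho\big(B_++(0,M,0)\big),\\
W^0&=\big(R'-(0,M,0)\big)\cup\rho\big(R'-(0,M,0)\big)\cup F'
\end{align*}
are a $(-H)$-barrier and an $H$-barrier. They are disjoint, because $B^0\subset F\cup\{|y|<\sigma+M\}$, $R'$ misses $O'$, and $F'$ misses $D$. The sets $E,E'$ form a pair of bumps. Define $B$ and $W$ by~\eqref{bumps}.

The two copies of $R'$ are connected and lie in $\{y<0\}$ and $\{y>0\}$. They are joined by the tents of $F'$, which lie in $\{x<0\}$ and $\{x>0\}$. So $W^0$ is connected and contains a loop linking $\ell$ once. Hence $W$ is connected. Since $\sigma$ is a positive multiple of $|dy|$, the set $B^0$ contains a uniform neighborhood of $\ell$, which gives (a).

It remains to check (b). At the levels of $F$, the arches of $O_{-1}$ widen upward and the tents narrow upward. So each half of $\ov O_{-1}-F$ is connected and unbounded, and the two halves of $D-\{x=0\}$ are simply-connected. The fibers of $B^0\to D$ are intervals containing $y=0$. Therefore $\pi_1(B^0-\ell)$ is generated by a meridian of $\ell$, and $\Pi^{-1}(B^0)$ is simply-connected.

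Every point of $B^0$ far from a given compact set can be joined to $\ell$ in $B^0$, avoiding that set and with bounded winding. To do so, first move down if the point is in $F$, then move to $y=0$, and then move within $D$. The lifted neighborhood of $\ell$ has one end, and hence so does $\Pi^{-1}(B^0)$. Finally, $E'$ is simply-connected, has one end, and meets $B^0$ in a connected unbounded set. So (b) holds, and Proposition~\ref{spiral} applies.

\subsection{The group $\SL$}\label{slcase}

Let $\ell=\{e^{\vp\bk}\}$. The map $(\theta,w,\vp)\mapsto e^{\theta\bk}e^{w\ba}e^{\vp\bk}$, for $w<0$, is the universal cover $Y$ of $X-\ell$, and $T(\theta,w,\vp)=(\theta+2\pi,w,\vp-2\pi)$. The function $\lambda=\theta+\vp$ is defined and continuous on $X$.

In these coordinates, $g^{-1}dg$ is given by~\eqref{iwasawa} with $\xi=\theta/2$ and with $e^{-w}\bn$ replaced by $e^{-w}\bn-e^w\bn^T$. So the two metrics agree, together with their derivatives, up to a relative error $O(e^{2w})$. Also $|\nabla\theta|+|\nabla^2\theta|=O(e^w)$.

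Let $\zeta(\theta)$ and $\mu(\theta)$ have first and second derivatives bounded by $1$. Define $B(\zeta),W^\pm(\mu,\zeta)\subset Y$ by their slices at each $\theta$: these are $B_{-\theta}$ and $W^\pm_{\mu(\theta)-\theta}$, translated by $\zeta(\theta)$ in $w$. By Lemma~\ref{profiles}(3), their mean curvatures differ from those in Lemma~\ref{profiles}(1) by $O(e^w)$. This is less than the margin $\eta e^{(\wh w-\zeta)/2}$ when $\zeta\leq\zeta_0$, for a suitable constant $\zeta_0\ll0$. Then $B(\zeta)$ has mean curvature less than $-H$, and $W^\pm(\mu,\zeta)$ is an $H$-barrier. For constant $\mu$ and $\zeta$ these sets descend to $X$.

The solid cylinder $N=\ell\cup\Pi(\{\wh w\geq\zeta_0\})$ is compact modulo the center.

\begin{claim}
If $\mu_0$ is large, then every $H$-domain $\Omega\subset X$ containing both $W^+(-\mu_0,\zeta_0)$ and $W^-(\mu_0,\zeta_0)$ contains $N$.
\end{claim}

\begin{proof}
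In this proof $\wh w$ and $\vp$ are the global functions of Section~\ref{slprelim}. On $N$, both $\wh w$ and $\vp-\lambda$ are bounded. For large $\mu_0$, Lemma~\ref{profiles}(2) shows that the two barriers cover an outer collar of $N$.

Suppose that $q\in N-\Omega$, and let $q'$ minimize $f=\wh w+\ve(\vp-\vp(q))^2$ on $N-\Omega$. Then $|\vp(q')-\vp(q)|=O(\ve^{-1/2})$, and $q'$ is a local minimum of $f$ on $X-\Omega$. So near $q'$ the domain $\{f<f(q')\}$ lies in $\Omega$ and touches $\partial\Omega$. Its mean curvature at $q'$ is $-H_*+O(\sqrt\ve)<H$, contradicting the comparison principle.
\end{proof}

By Lemma~\ref{profiles}(2), $B(\zeta_1)$ misses these two barriers for some constant $\zeta_1\ll\zeta_0$. Lemma~\ref{plateau} and the claim give a connected $H$-domain $W^0\subset X$ which contains them, contains $N$, and misses $B(\zeta_1)$.

Choose $\Lambda>4C/\kappa_+$. Let $\chi(\theta)$ be slowly non-decreasing, equal to $-\Lambda$ near $-\infty$ and to $0$ near $+\infty$. Put
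\[
B=B(\zeta_1+\chi),\qquad
W=\Pi^{-1}(W^0)\cup\bigcup_{k\leq0}T^k\,W^+(\kappa_+\chi+2C,\zeta_1).
\]
Locally this union has finitely many distinct terms, and each term meets $\Pi^{-1}(W^0)$. So $W$ is a connected $H$-barrier satisfying (a). The set $B\subset B(\zeta_1)$ is the region below a graph over the $(\theta,\vp)$-plane, which gives (b).

The function $\lambda-\kappa_+(\zeta_1+\chi-\wh w)$ is less than $C$ on $B$, and greater than $C$ on each term of the union over $k$. So $B\cap W=\emptyset$. The inclusions in (c) follow from the monotonicity of $\chi$, and every $T^kB$ contains $B(\zeta_1-\Lambda)$. Fix $\theta$ with $\chi(\theta)=-\Lambda$. For large $k$, the slice of $T^{-k}B$ at $\theta$ is that of $B(\zeta_1)$. It meets $W$ because $\kappa_+\Lambda>4C$. So Proposition~\ref{spiral} applies.

\section{The proof of Theorem~\ref{main} for $H>0$}\label{proofmain}

We first prove Proposition~\ref{spiral}. Let $\cU$ be the family of $(-H)$-domains $U$ with $B\subset U\subset Y-W$, and write $\cF=\cF_{-H}=\Per+2H\operatorname{Vol}$.

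\begin{claim}
The family $\cU$ has a smallest member $U$.
\end{claim}

\begin{proof}
By Lemma~\ref{plateau}, $\cU$ is non-empty. If $U'\in\cU$, then $Y-\ov{U'}$ is an $H$-barrier. So, by the same lemma, the intersection of two members contains a third, which minimizes $\cF$ among its own subsets containing $B$. By Lindel\"of's theorem, there is a decreasing sequence $U_j$ of such members with $\bigcap_j\ov U_j=\bigcap_{U'\in\cU}\ov{U'}$.

By Lemma~\ref{plateau}(1), each $U_j$ minimizes $\cF$ among all its subsets in neighborhoods that do not depend on $j$. In these, $\partial U_j$ has bounded area and is stable, since first eigenfunctions have a sign. So a subsequence of the $\partial U_j$ consists locally of a fixed number of ordered graphs which converge smoothly.

Suppose that two consecutive limit graphs touch. If the layer between them is outside $U_j$, then their mean curvature vectors point toward each other. As in~\cite{mt2}, this contradicts the comparison principle, since $H>0$. If the layer is inside $U_j$, remove its part over a disk of radius $r$ about the point of contact. This changes $\cF$ by at most $-2\pi r^2+O(r^3)+o(1)$ as $j\to\infty$, contradicting minimality. Hence the limit is a $(-H)$-domain, and it is the smallest member of $\cU$.
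\end{proof}

The component of $U$ containing $B$ belongs to $\cU$, so $U$ is connected.

\begin{claim}\label{topology}
The manifold $\ov U$ is simply-connected and has one end. Moreover, $U$ minimizes $\cF$ among its subsets containing $B$.
\end{claim}

\begin{proof}
Let $Y'$ be $\ov U$ with an open outer collar attached. Let $\wh Y$ be its universal cover, with deck group $\Gamma$, and let $\wh U$ be the preimage of $U$. By (b), $B$ has a lift $\wh B$ whose translates are pairwise disjoint. The set
\[
\wh W=\big(\wh Y-\ov{\wh U}\big)\cup\bigcup_{g\neq1}g\wh B
\]
is an $H$-barrier.

Let $K_j$ be a compact exhaustion of $Y'$. Let $E_j$ minimize $\cF$ among the sets between $\wh B$ and $\wh Y-\wh W$ which agree with $\wh B$ outside the preimage of $K_j$. Here $\cF$ is computed over the preimage of a relatively compact neighborhood of $K_j$. It is non-negative and is finite for $\wh B$, so $E_j$ exists by lower semicontinuity.

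For $g\neq1$, both $E_j-gE_j$ and $g^{-1}(gE_j-E_j)$ are competitors. Submodularity of the perimeter gives
\[
\cF(E_j-gE_j)+\cF(gE_j-E_j)\leq2\cF(E_j)-4H\operatorname{Vol}(E_j\cap gE_j).
\]
Hence $E_j\cap gE_j$ has measure zero.

As in Lemma~\ref{plateau}, a subsequence of the $E_j$ converges to a $(-H)$-domain $E\subset\wh U$, and its translates are pairwise disjoint. Their closures are disjoint too, since domains of negative mean curvature cannot touch from outside. They form a locally finite family, by the density bounds. So $E$ projects injectively onto a member of $\cU$ contained in $U$, which must be $U$. Thus the connected set $\wh U$ is the disjoint union of the open sets $gE$, and $\Gamma$ is trivial. In particular $U=\lim E_j$, which gives the minimizing property.

Let $K\subset Y$ be a smooth compact domain, and let $V$ be a component of $U-K$ which misses $B$. Comparing $E_j$ with $E_j-V$ shows that $V$ has finite volume and finite boundary area. By (a), $V$ stays a definite distance from $\ell$. The monotonicity formula then shows that $V$ is relatively compact. So every unbounded component of $U-K$ meets $B$, for every such $K$. Since $B$ has one end, so does $\ov U$.
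\end{proof}

By the claim and duality, $H_1(\ov U)=0$ and $H_2(\ov U,\partial U)\cong H^1_c(\ov U)=0$. Hence $H_1(\partial U)=0$, and every component of $\partial U$ is a plane or a sphere.

Let $V$ be the component of $Y-\ov U$ containing $W$. Since $Y$ is simply-connected and $U$ is connected, $\wt\Sigma=\partial V$ is a single component of $\partial U$. It separates $B$ from $W$, and it is complete by (a).

The domain $TU$ is the smallest one for the pair $(TB,TW)$. Since $TB\subset B$, Lemma~\ref{plateau} gives a $(-H)$-domain for this pair inside $U\cap TU$. Hence $TU\subset U$, and so $V\subset T^kV$ for $k>0$. By the maximum principle, either $\wt\Sigma\cap T^k\wt\Sigma=\emptyset$ or $V=T^kV$. In the second case $V$ would miss $T^{-jk}B$ for all $j$, contradicting (c). So $\Pi$ is injective on $\wt\Sigma$.

Let $\alpha$ be a compact arc in $Y$ from $\bigcap T^kB$ to $\bigcap T^kW$. Every $T^k\alpha$ meets $\wt\Sigma$. This gives a divergent sequence in $\wt\Sigma$ which projects into the compact set $\Pi(\alpha)$. So $\wt\Sigma$ is a plane, and $\Sigma=\Pi(\wt\Sigma)$ is not proper.

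If $\wt\Sigma$ misses $\ov B$, then it is stable by the minimizing property in Claim~\ref{topology}. Otherwise the strong maximum principle gives $\wt\Sigma\subset\partial B$. This proves Proposition~\ref{spiral}.

The alternative $\wt\Sigma\subset\partial B$ does not occur in our examples. In Sections~\ref{positive} and~\ref{slcase}, the pieces of $B$ have mean curvature strictly less than $-H$. In Section~\ref{negative}, the pieces where equality holds project into finitely many properly embedded surfaces of constant mean curvature. By unique continuation, $\Sigma$ would be a component of one of them, and so would be proper.

The only space not covered by Section~\ref{examples} is $\HH^2\times\R$, up to scale, where the statement is \cite[Theorem 1.1]{cmt2}. This proves Theorem~\ref{main} for $H>0$.

\section{The proof of Theorem~\ref{sol}, and of Theorem~\ref{main} for $H=0$}

In this section $X$ is $\Sol$ or has $\Ch(X)>0$. It has global coordinates $(x,y,z)$ in which $\partial_y$ is a Killing field and $\rho(x,y,z)=(-x,-y,z)$ is an isometry. For $X_A$ we use the coordinates above. For $\SL$ let $\bb=\frac12(\bn+\bn^T)$. By~\cite{mi}, after an automorphism we may assume that $\ba,\bb,\bk$ are orthogonal, and we use $g=e^{y\ba}e^{x\bb}e^{z\bk}$. The automorphisms changing the signs of two of these three vectors are isometries, and $\rho$ is one of them.

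Let $L$ be the $z$-axis. A domain in the $(x,z)$-plane is called \emph{convex} if the cylinder over it is mean convex. Let $S$ be a graph $y=u(x,z)$ with $u$ odd in $x$. Then $L$ divides $S$ into $S^\pm=S\cap\{\pm x>0\}$. The \emph{tilt} of $S$ along $L$ is $\langle e,\partial_y\rangle/|\partial_y|$, where $e$ is the unit conormal pointing into $S^+$. The next lemma is proved in the Appendix.

\begin{lemma}\label{sheet}
There are compact convex disks $D_n$, symmetric in $x$ and exhausting the plane, and minimal graphs $S_n=\{y=u_n\}$ over them, with $u_n$ odd in $x$, such that the following holds. The $S_n$, based at the origin, converge to a complete minimal graph $S\supset L$ transverse to $\partial_y$. The domain of $S$ is not the whole plane, and the tilt of $S$ takes both signs.
\end{lemma}

For small $\lambda>0$, consider the slab $N_n=\{u_n\leq y\leq u_n+\lambda\}$ over $D_n$, with the corners of $D_n$ rounded off. It is mean convex. We write $L'$, $S'$ and $S_n'$ for the translates of $L$, $S$ and $S_n$ by $\lambda$ in $y$.

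\subsection{Two pillars}

For $\alpha>0$, Riemann's minimal example in $\R^3$ contains an annulus foliated by horizontal circles. The circles of radius $r\geq1$ have centers $\pm(c(r),0,s(r))$, where
\[
s(r)=\int_1^r\frac{dt}{\sqrt{(t^2-1)(\alpha^2t^2+1)}},\qquad
c(r)=\int_1^r\frac{\alpha t^2\,dt}{\sqrt{(t^2-1)(\alpha^2t^2+1)}}.
\]
We have $c(r)\geq\sqrt{r^2-1}-\pi/(4\alpha^2)$ and $s(\infty)\geq\pi/(2\sqrt{\alpha^2+1})$. So, given $\ve>0$, we get $r-c(r)<\ve s(r)$ by taking first $\alpha$ and then $r$ large.

Consider two half-planes in distinct parallel planes, which point in opposite directions and overlap under orthogonal projection. By this inequality, they are joined by a rescaled piece of such an annulus. The Jacobi operator of a compact connected surface with boundary is surjective. So we can perturb a slightly larger piece to make its mean curvature vector point strictly out of the solid that it encloses.

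Choose points $q_1,q_2\in L$ where the tilt has opposite signs. Rescale by $1/\lambda$ about $q_i$ and let $\lambda\to0$. Then $S,S'$ converge to parallel planes and $L,L'$ to parallel lines, which are offset in the direction $e$ in proportion to the tilt. So at one point the limits of $S^-$ and $S'^+$ overlap, and at the other those of $S^+$ and $S'^-$ do.

Hence, for $\lambda$ small and $n$ large, there are disjoint solid pillars $C_1,C_2\subset N_n$, of size $O(\lambda)$, near the two points. The pillar $C_1$ joins $S_n^-$ to $S_n'^+$, and $C_2$ joins $S_n^+$ to $S_n'^-$. Each meets every level of $y-u_n$ in a disk. The closure $N_n^*$ of $N_n-(C_1\cup C_2)$ is mean convex.

\subsection{The sequence of minimal surfaces}

For $s\in[0,\lambda]$ we choose an arc crossing the level $\{y-u_n=s\}$ and separating the two pillars. For $s=0$ it lies on $L$. As $s$ increases, we turn it away from the pillars until it lies over a segment $z=\mathrm{const}$ between $q_1$ and $q_2$. As $s$ approaches $\lambda$, we turn it further until it lies on $L'$.

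These arcs sweep out a disk in $N_n^*$. Its boundary $\Gamma_n$ consists of segments of $L$ and $L'$ and two arcs over $\partial D_n$. It cuts $\partial N_n^*$ into two punctured tori, so it bounds no disk there. By~\cite{my}, it bounds a properly embedded least-area disk $M_n\subset N_n^*$.

The rotations by $\pi$ about $L$ and $L'$ generate a group under which the images of $N_n$ tile the cylinder over $D_n$. By Schwarz reflection, the images of $M_n$ form a simply-connected embedded minimal surface $\Sigma_n$. Its interior meets $S_n$ only along $L$.

The curvature of $\Sigma_n$ is locally bounded, independently of $n$. Away from $L\cup L'$ this follows from the stability of $M_n$. Now take a ball $\mathbb B$ of small fixed radius $r$ centered on $L$ or $L'$. A Jordan curve in $M_n\cap\partial(N_n\cap\mathbb B)$ bounds a disk of area at most $Cr^2$ in $\partial(N_n\cap\mathbb B)$. So the subdisk of $M_n$ that it bounds has area at most $Cr^2$. By monotonicity and the convexity of small balls, this subdisk lies in $\mathbb B$. Thus the component of $\Sigma_n\cap\mathbb B$ through the center is a disk of area at most $2Cr^2$, and~\cite{ss} applies.

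\begin{claim}
If $\lambda$ is small, then $L$ and $L'$ are joined in $M_n$ by a path of bounded length in a fixed compact set.
\end{claim}

\begin{proof}
Let $K$ be a closed rectangle in the domain of $S$ whose interior contains the projections of $q_1$ and $q_2$. Consider points of $M_n$ over $K$ at distance at least $1$ from $\partial M_n$. Near them the curvature is bounded independently of $n$ and $\lambda$, and $0\leq y-u_n\leq\lambda$. So at these points the gradient of $y-u_n$ along $M_n$ is $O(\sqrt\lambda)$, and the projection to the plane has a uniformly bounded local inverse.

If a point of $M_n$ over $K$ were far enough from $\partial M_n$, then lifting segments would produce a graph over all of $K$ inside $M_n$. This graph would cross $C_1$. So every point of $M_n$ over $K$ is at bounded intrinsic distance from $L\cup L'$.

Take a loop over $K$ which runs up $C_1$, across $S_n'$, down $C_2$ and back across $S_n$, crossing each of $L$ and $L'$ once. A generic disk spanning it in $N_n$ over $K$ meets $M_n$ in a one-manifold containing an arc from $L$ to $L'$. Some point of this arc is at bounded distance from both lines.
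\end{proof}

Fix such a $\lambda$. A subsequence of the $\Sigma_n$, based at the origin, converges to a complete, connected, immersed minimal surface $\Sigma$. It contains $L$ and $L'$, is invariant under the rotations about them, and misses the interiors of the limit pillars.

\subsection{The limit is a non-proper embedded plane}

Since $S$ is a graph containing $L$, it misses $L'$. So $\Sigma$ and $S$ do not agree on any open set. Near any point of $\Sigma$ mapped into $S$ there are then transverse intersections, and these persist for $\Sigma_n$ and $S_n$. Hence the preimage of $S$ in $\Sigma$ is exactly the line $L$, covered once. By the maximum principle, a complete limit of embedded minimal surfaces covers an injectively immersed one. We have just seen that the degree is one, so $\Sigma$ is embedded.

A simple closed curve in $\Sigma$ is a limit of curves bounding disks $\Delta_n\subset\Sigma_n$. These disks stay in a compact set, by the maximum principle. In $X_A$ one compares with vertical planes, horizontal planes and, if $\tau>0$, high $0$-arches. In $\SL$ one compares with the levels of $\vp$ and the left translates of the levels of $\wh w$.

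If the intrinsic radii of the $\Delta_n$ were unbounded, we would obtain a complete minimal surface of bounded curvature in a compact set. A further limit would touch a vertical plane, or a level of $\vp$, from one side, which is impossible. So the radii are bounded and the curve is null-homotopic in $\Sigma$. Hence $\Sigma$ is a plane.

Suppose that $\Sigma$ is proper. Then $X-\Sigma$ has two components, and the rotations about $L$ and $L'$ interchange them. So $S^+$ and $S^-$ lie in different components. The pillar $C_1$ joins $S^-$ to $S'^+$. Therefore the translates $S^++(0,j\lambda,0)$ lie in one component for even $j$, and in the other for odd $j$.

Take points of $S^+$ whose projections converge to a boundary point of the domain of $S$. By the curvature estimates, the positive Jacobi function induced by $\partial_y$ tends to zero at these points. Translate them into a compact set by even multiples of $\lambda$. The translated surfaces subconverge to a complete minimal surface $\Xi$ on which this Jacobi function vanishes identically, so $\Xi$ is $y$-invariant.

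Then $\Xi$ is also a limit of odd translates of $S^+$. It lies in the closure of both components of $X-\Sigma$, so $\Xi=\Sigma$. Since $\Sigma$ contains $L$, it is the surface $\{x=0\}$. But this surface crosses $C_1$, a contradiction. This proves Theorem~\ref{sol} and completes the proof of Theorem~\ref{main}.

\section{Appendix: Graphs with infinite boundary values}

The two remaining lemmas concern graphs of the type studied by Jenkins and Serrin~\cite{js}, whose use of flux we follow. See~\cite{ng} for that theory in $\Sol$, and~\cite{dmn} for general Killing fields.

\begin{proof}[Proof of Lemma~\ref{notch}]
Let $N_0$ be the unit field in the direction of $\nabla(y-\sigma_h)$. It has divergence $2h$. For a set $R$ with outward normal $N$, let
\[
\cE(R)=\int_{\partial R}\big(1-\langle N_0,N\rangle\big).
\]
Under compactly supported changes, $\cE$ and $\cF_h$ vary by the same amount. For $v\in BV_{\rm loc}(\R^2)$ put $R_v=\{y<\sigma_h-v(x,z)\}$ and $\cE(v)=\cE(R_v)$.

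Give the plane the quotient metric $e^{-2az}dx^2+dz^2$. The integrand of $\cE(v)$ is convex in $\nabla v$. It is comparable to $\min(s,s^2)$, where $s=e^{\beta z}|\nabla v|$. For a planar set $V$, put $\Lambda(V)=\cE(1_V)\asymp\int_{\partial V}e^{\beta z}$. This is finite for arches. By dilation, it equals $\Lambda_0e^{\beta\zeta'}$ for a $(-h)$-arch of height $\zeta'$.

Let $v_n$ minimize $\cE$ among functions with $0\leq v\leq n$, $v=n$ on $O$, and $v=0$ on $\{z\geq n\}$. For $0<t<n$, the function $(v_n-t)_++t1_O$ is a competitor. Its energy is at most $\cE((v_n-t)_+)+t\Lambda(O)$. Since $\cE(v_n)=\cE(\min(v_n,t))+\cE((v_n-t)_+)$, we obtain
\begin{equation}\label{energy}
\cE(\min(v_n,t))\leq t\Lambda(O).
\end{equation}

Rearranging a set along the $y$-lines into a subgraph does not increase $\cE$, by Jensen's inequality; compare \cite[Chapter 14]{gi}. The obstacles $O$ and $\{y>\sigma_h\}$ are $(-h)$-domains. So, by Lemma~\ref{plateau}(1), $R_{v_n}$ minimizes $\cF_h$ locally in $\{z<n,\ y>\sigma_h-n\}$. The size of the neighborhoods is independent of $n$ and $y$. A subsequence converges to an $h$-domain $R=R_v$, with $0\leq v\leq\infty$.

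The translates $R+(0,s,0)$ increase and converge smoothly to the exterior of a $y$-invariant $(-h)$-domain $V\supset O$. Up to a null set, $V=\{v=\infty\}$. It remains to prove that $V=O$.

Divide~\eqref{energy} by $t$, and let $n\to\infty$ and then $t\to\infty$. This gives $\Lambda(V)\leq\Lambda(O)$. The solutions of~\eqref{ode} with constant $\nu$ reach $z=+\infty$ and would make $\Lambda(V)$ infinite. So each component of $\partial V$ bounds an arch, and the heights of these arches are bounded.

The sets $Q_j=\{0<xe^{-az}<1,\ j<z<j+1\}$ are congruent under dilations. Apply the Poincar\'e inequality to $\min(v_n,t)$ on $Q_i\cup Q_{i+1}$, and sum over $i\geq j$. Since $v_n=0$ for $z\geq n$, inequality~\eqref{energy} shows that the mean of $\min(v_n,t)$ on $Q_j$ is at most $Ce^{-\beta j}(1+t\Lambda(O))$. So the proportion of $Q_j$ lying in $V$ is $O(e^{-\beta j})$. Hence $V$ misses $\{z>z_*\}$ for some $z_*$.

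Each arch of $O$ is therefore enclosed by an outermost component of $\partial V$, which bounds a $(-h)$-arch of height at least $\zeta$. By hypothesis and the bound $\Lambda(V)\leq k\Lambda_0e^{\beta\zeta}$, these $k$ components are distinct. The same bound then forces their heights to equal $\zeta$ and leaves no room for other components. So $V=O$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sheet}]
Let $g_0$ be $|\partial_y|^2$ times the quotient metric on the $(x,z)$-plane. Its geodesics correspond to the $y$-invariant minimal surfaces. Over a convex disk, the Dirichlet problem for minimal graphs is solved by~\cite{my} and sliding along $\partial_y$. By uniqueness, odd data give an odd solution.

The flux of $\partial_y$ across curves in a minimal graph $y=u$ is an exact form $df$, with $|df|_{g_0}<1$. Along the axis, the derivative of $f$ with respect to $g_0$-arclength is the tilt, up to a fixed sign.

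Let $D_n^+=D_n\cap\{x\geq0\}$, with intrinsic distance $d$. Let $P_0,P_1,P_2$ be points in this order on $\partial D_n\cap\{x\geq0\}$. We claim that the boundary data can be chosen so that
\begin{equation}\label{dual}
f_n(P_i)-f_n(P_1)\geq d(P_i,P_1)-\tfrac1n,\qquad i=0,2 .
\end{equation}
The area of the graph over $D_n^+$ differs from each of $\int|du|$ and $\int du\wedge df$, suitably oriented, by a bounded amount independent of $u$. With $\bar f=d(P_1,\cdot)$, Stokes' theorem therefore gives $\oint u\,df\geq\oint u\,d\bar f-C_n$.

There is a step function $\phi$ on $\partial D_n^+$, vanishing on the axis, such that $\oint\phi\,dg=g(P_0)+g(P_2)-2g(P_1)$ for all Lipschitz $g$. Take as boundary data a large multiple of a smooth approximation of $\phi$. Since $f$ is $1$-Lipschitz, \eqref{dual} follows.

Pass to a subsequence. The $f_n$, normalized at the origin, converge to a $1$-Lipschitz function $f$. By~\eqref{dual}, $f$ increases with unit speed along any limit of minimizing geodesics from $P_1$ to $P_0$ or $P_2$. The stable surfaces $S_n$ converge to a complete surface $S\supset L$.

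It suffices to arrange that such a limit geodesic exists and that $f(0,\cdot)$ is not monotone. Indeed, the tilt then changes sign. Where it vanishes, $\partial_y$ is normal to $S$. So the non-negative Jacobi function induced by $\partial_y$ is positive, and $S$ is a graph. Its domain misses the limit geodesic, since $|df|<1$ on the domain.

\smallskip
\noindent\emph{The spaces $X_A$.}
After scaling $y$, we have $g_0=e^{-2\tau z}dx^2+dt^2$, with $dt=e^{-\tau z}m\,dz$. If $\tau=0$, let $D_n=[-n,n]^2$. If $\tau>0$, let $D_n$ be the part in $\{z\geq-n\}$ of the closed $0$-arch with center $0$ and height $n$. Let $P_0=(0,-n)$ and $P_1=(1,-n)$, and let $P_2$ be the top point of $D_n$ on $\{x=1\}$.

The line $x=1$ is minimizing, so $f(1,z+1)-f(1,z)\asymp e^{(a-\tau)z}$. Its distance from the axis at height $z$ is at most $e^{-\tau z}$. Hence $f(0,z+1)>f(0,z)$ for large $z$.

Suppose that $\tau>0$. The minimizing geodesic from $P_1$ to $P_0$ lies on the boundary of a $0$-arch. Its width is $1$ and $m\asymp e^{az}$, so its height stays bounded. In the limit, $f$ increases with unit speed down the left side of an arch whose left foot is $0$. Between heights $z$ and $z+1$, this side has length at least a multiple of $e^{(a-\tau)z}$, and its distance from the axis is $O(e^{az})$. Hence $f(0,z+1)<f(0,z)$ for $z\ll0$.

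Suppose that $\tau=0$. In the coordinates $(x,t)$, $g_0$ is the flat half-plane $t>0$, and $f$ extends to $t=0$. Normalize $f(0,0)=0$. Then $f(1,0)=-1$ by~\eqref{dual}, so
\begin{equation}\label{cone}
f(x,t)\leq\sqrt{(1-x)^2+t^2}-1\leq-x+t^2\qquad\text{for }0\leq x\leq\tfrac12 .
\end{equation}
Assume that $f(0,\cdot)$ is non-decreasing. Then $0\leq f(0,t)\leq t^2$, so there are arbitrarily small $t$ at which the tilt is at most $\frac12$ in absolute value.

The quantity $|f_x|$ is the absolute value of the vertical component of the unit normal, which vanishes along $L$. The segment $[0,\delta t]\times\{t\}$ has length $O(\delta)$ in the quotient metric. So the curvature estimates give $\delta>0$, independent of these values of $t$, such that $S$ is a graph over this segment with $|f_x|\leq\frac12$. Then $f(\delta t,t)\geq-\delta t/2$, contradicting~\eqref{cone} for small $t$.

\smallskip
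\noindent\emph{The group $\SL$.}
Here $g_0\asymp\cosh^2x\,(dx^2+dz^2)$. The lines $z\in\pi\mathbb Z$ are geodesics, being fixed by reflections. Choose $z_*$ with $\Ad(e^{-z_*\bk})\ba=-\bb$. Then
\[
g^{-1}dg=\Ad(e^{-(z+z_*)\bk})\Big(\pm\tfrac12(e^x\bn+e^{-x}\bn^T)\,dy-\ba\,dx\Big)+\bk\,dz .
\]
So, up to a relative error $O(e^{-2x})$, the metric is that of~\eqref{iwasawa} with $(\xi,w,\vp)=(\pm y/2,-x,z+z_*)$. Since $H_*>0$, the disks
\[
D_n=\{|x|\leq n-Z(z+z_*),\ |z|\leq\pi n\}
\]
are convex for large $n$. Moreover, geodesics in $\{x\geq x_0\}$ solve~\eqref{system} with $h=O(e^{-2x})$.

For large $x_0$, the variation of $z$ along any geodesic arc in $\{x\geq x_0\}$ is bounded by a constant $C$. To see this, note that $\sin\psi$ increases at a definite rate unless $|\cos\psi|$ is small. So the arc consists of a piece of bounded parameter length and at most two pieces on which $|\cos\psi|$ is small. On the latter, $|\dot x|$ is bounded below, so $\int|h|$ is bounded. The identity
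\[
\frac{d}{ds}|\cos\psi|=-\sin\psi\,\big(Q|\cos\psi|+O(|h|)\big)
\]
then bounds $\int|\cos\psi|$, and hence $\int|\dot\vp|$.

Let $P_0,P_1,P_2$ be the points on the right side of $D_n$ with $z=-k,0,k$, where $k>2C$ is fixed. A minimizing geodesic from $P_1$ to $P_0$ or $P_2$ must meet $\{x=x_0\}$. Its first and last points on this line have $z$ within $C$ of the values at its endpoints. So limit geodesics exist, and~\eqref{dual} gives
\[
f(0,\pm k)-f(0,0)\geq c_0(k-2C)-C',
\]
with $c_0>0$ and $C'$ independent of $k$. For large $k$, the function $f(0,\cdot)$ is not monotone.
\end{proof}

\begin{thebibliography}{99}

\bibitem{am} L. Andersson and J. Metzger, \emph{The area of horizons and the trapped region}, Comm. Math. Phys. 290 (2009).

\bibitem{ca} J. Castro-Infantes, \emph{On the asymptotic Plateau problem in $\widetilde{\mathrm{SL}}_2(\R)$}, arXiv:2002.10911.

\bibitem{cm} T. H. Colding and W. P. Minicozzi II, \emph{The Calabi-Yau conjectures for embedded surfaces}, Ann. of Math. 167 (2008).

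\bibitem{co} B. Coskunuzer, \emph{Non-properly embedded minimal planes in hyperbolic 3-space}, arXiv:1101.3843.

\bibitem{cmt1} B. Coskunuzer, W. H. Meeks III and G. Tinaglia, \emph{Non-properly embedded $H$-planes in $\HH^3$}, arXiv:1503.04641.

\bibitem{cmt2} B. Coskunuzer, W. H. Meeks III and G. Tinaglia, \emph{Non-properly embedded $H$-planes in $\HH^2\times\R$}, arXiv:1609.08568.

\bibitem{dj} E. Dahlhaus, D. S. Johnson, C. H. Papadimitriou, P. D. Seymour and M. Yannakakis, \emph{The complexity of multiterminal cuts}, SIAM J. Comput. 23 (1994).

\bibitem{dmr} B. Daniel, W. H. Meeks III and H. Rosenberg, \emph{Half-space theorems and the embedded Calabi-Yau problem in Lie groups}, arXiv:1012.1986.

\bibitem{dmn} A. Del Prete, J. M. Manzano and B. Nelli, \emph{The Jenkins-Serrin problem in 3-manifolds with a Killing vector field}, arXiv:2306.12195.

\bibitem{gi} E. Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

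\bibitem{js} H. Jenkins and J. Serrin, \emph{Variational problems of minimal surface type II}, Arch. Rational Mech. Anal. 21 (1966).

\bibitem{ma} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{mmpr} W. H. Meeks III, P. Mira, J. P\'erez and A. Ros, \emph{Isoperimetric domains of large volume in homogeneous three-manifolds}, Adv. Math. 264 (2014).

\bibitem{mp1} W. H. Meeks III and J. P\'erez, \emph{Constant mean curvature surfaces in metric Lie groups}, Contemp. Math. 570 (2012).

\bibitem{mp2} W. H. Meeks III and J. P\'erez, \emph{Finite topology minimal surfaces in homogeneous three-manifolds}, arXiv:1505.06764.

\bibitem{mr} W. H. Meeks III and H. Rosenberg, \emph{The minimal lamination closure theorem}, Duke Math. J. 133 (2006).

\bibitem{mt2} W. H. Meeks III and G. Tinaglia, \emph{Existence of regular neighborhoods for $H$-surfaces}, Illinois J. Math. 55 (2011).

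\bibitem{mt} W. H. Meeks III and G. Tinaglia, \emph{Geometry of constant mean curvature surfaces in $\R^3$}, J. Eur. Math. Soc., DOI 10.4171/JEMS/1416.

\bibitem{my} W. H. Meeks III and S.-T. Yau, \emph{The existence of embedded minimal surfaces and the problem of uniqueness}, Math. Z. 179 (1982).

\bibitem{mi} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976).

\bibitem{ng} M. H. Nguyen, \emph{The Dirichlet problem for the minimal surface equation in $\Sol$, with possible infinite boundary data}, arXiv:1312.6194.

\bibitem{rt} M. Rodr\'{\i}guez and G. Tinaglia, \emph{Non-proper complete minimal surfaces embedded in $\HH^2\times\R$}, arXiv:1211.5692.

\bibitem{rst} H. Rosenberg, R. Souam and E. Toubiana, \emph{General curvature estimates for stable $H$-surfaces in 3-manifolds and applications}, J. Differential Geom. 84 (2010).

\bibitem{ss} R. Schoen and L. Simon, \emph{Regularity of simply connected surfaces with quasiconformal Gauss map}, Seminar on minimal submanifolds, Ann. of Math. Stud. 103 (1983).

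\end{thebibliography}

\end{document}
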